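\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\univ}{\mathrm{univ}}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\Poinc}{\mathrm{Poinc}}
\newcommand{\too}{\longrightarrow}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
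\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\ad}{ad}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\title{Anisotropy of the Poincar\'e bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective curve of positive genus over an algebraically closed field of any characteristic. Let $G$ be a semisimple group, and let $\cM_G^d$ be a component of the moduli stack of $G$--bundles over $X$. We prove that the universal bundle has no reduction to a proper parabolic subgroup over any nonempty open substack of $X\times\cM_G^d$, or of a slice $\{x\}\times\cM_G^d$. This strengthens the stability theorem of Biswas, G\'omez and Hoffmann. In genus zero we find the exact range of stability for almost simple $G$. For reductive groups with simple adjoint group, under mild assumptions on the genus and the characteristic, we list all parabolic subgroups to which the Poincar\'e adjoint bundle reduces generically.
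\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an irreducible smooth projective curve of genus $g$ over an algebraically closed field $k$. Suppose for the moment that $k=\CC$ and $g\geq2$, and let $M$ be the moduli space of stable vector bundles over $X$ with fixed determinant and coprime rank and degree. By a theorem of Balaji, Brambila-Paz and Newstead \cite{BBN}, the Poincar\'e bundles over $X\times M$ are stable for all polarizations. Lange and Newstead \cite{LN} showed that their restrictions to the slices $\{x\}\times M$ are stable too. Projective Poincar\'e bundles are treated in \cite{BiBN}, and orthogonal and symplectic ones in \cite{BG}. For recent stability results on direct images of universal bundles, see \cite{WW}.

Now let $k$ be arbitrary, and let $\cM_G^d$ be the moduli stack of principal $G$--bundles over $X$ of type $d\in\pi_1(G)$. For $G$ semisimple and $g\geq2$, Biswas, G\'omez and Hoffmann \cite{BGH} proved that the universal bundle over $X\times\cM_G^d$ is stable for all polarizations, and that its restriction to $\{x\}\times\cM_G^d$ is semistable. These statements are inequalities for the degrees of parabolic reductions defined outside a closed substack of codimension two. It is natural to ask which reductions actually occur. Our main result, Theorem \ref{thm:main} in Section \ref{sec:stack}, says that there are none, even over arbitrarily small open substacks.

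\begin{theorem*}
Let $G$ be semisimple, and suppose that $g\geq1$ or $d=0$. Then the universal $G$--bundle has no reduction to a proper parabolic subgroup over any nonempty open substack of $X\times\cM_G^d$. The same holds over $\{x\}\times\cM_G^d$ for every closed point $x\in X$.
\end{theorem*}

So both bundles are stable, for a reason which involves no polarization and is birationally invariant. The conclusion fails in the remaining case $g=0$, $d\neq0$. There Proposition \ref{prop:P1} determines, for almost simple $G$, the polarizations that make the universal bundle stable.

For $\SL_n$ and $\PGL_n$, the theorem says that a certain Brauer class has index $n$. In genus at least two over $\CC$, this can be read off from \cite{BBGN} and \cite{BHg}. The analogous Brauer classes for other groups are studied in \cite{BH2,BHl}. They do not detect parabolic reductions in general, and for $G_2$, $F_4$ and $E_8$ there are no such classes.

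The proof specializes a hypothetical reduction to a bundle with many automorphisms, and then applies the fixed point argument of Koll\'ar and Szab\'o \cite{KS}. The use of finite abelian subgroups as obstructions follows Reichstein and Youssin \cite{RY}; bundles with extra automorphisms were used to study Brauer classes of moduli spaces in \cite{CDL,BCD}. To reach every type $d$ in every characteristic, we combine this with a computation of line bundles in the manner of \cite{BH1,BH2}, carried out on suitable subgroups of type $A$.

Section \ref{sec:coarse} concerns the Poincar\'e adjoint bundle over the coarse moduli space. There we also allow reductive groups, for which reductions can exist, as the coprime case of $\GL_n$ shows. Theorem \ref{thm:red} determines all parabolic subgroups that occur when $G^{\ad}$ is simple. In type $A$ they are governed by a greatest common divisor which depends on the genus. Outside type $A$, they occur only in type $C_n$ with $n$ odd and in type $D_5$.

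\section{Reductions over the moduli stack}\label{sec:stack}

The characteristic of $k$ is arbitrary in this section. Let $G$ be a connected reductive group over $k$, with scheme-theoretic center $Z$ and adjoint group $G^{\ad}=G/Z$. Fix a maximal torus $T$, with Weyl group $W$, root system $\Phi$, root lattice $Q$, coroot lattice $Q^\vee$ and cocharacter lattice $\Lambda$. For each $d\in\pi_1(G)=\Lambda/Q^\vee$, the stack $\cM_G^d$ is smooth and irreducible. We write $\cE^{\univ}$ for the universal bundle over $X\times\cM_G^d$, and $\cE_x^{\univ}$ for its restriction to $\{x\}\times\cM_G^d$.

Let $\cE$ be a $G$--bundle over a smooth irreducible stack, and let $P\subset G$ be a parabolic subgroup. A \emph{rational reduction} of $\cE$ to $P$ is a section of $\cE/P$ over a nonempty open substack. We call $\cE$ \emph{anisotropic} if it has no rational reduction to any $P\neq G$. By the valuative criterion, a rational reduction extends to a \emph{big} open substack, meaning one whose complement has codimension at least two. A line bundle over a big open substack extends to the whole stack \cite[Lemma 7.3]{BH2}.

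We begin with the Lang--Nishimura lemma in the form that we need.

\begin{lemma}\label{lem:LN}
Let $\cS$ be a smooth irreducible algebraic stack over $k$. Let $\cY\to\cS$ be a projective morphism with a section over a nonempty open substack. Then every point of $\cS$ with values in a field lifts to $\cY$.
\end{lemma}

\begin{proof}
By \cite[Th\'eor\`eme 6.3]{LM}, the point factors through a smooth morphism $S\to\cS$ from a connected affine scheme. The pullback $\cY_S$ has a point over the function field of $S$. Let $t_1,\dots,t_r$ be a regular system of parameters at the image point $s\in S$. Apply the valuative criterion successively along $t_1=0$, then $t_1=t_2=0$, and so on. This gives a point of $\cY_S$ over the residue field of $s$.
\end{proof}

\begin{lemma}\label{lem:fix}
Let $X_0$ be either $X$ or a closed point of $X$. Suppose that the restriction of $\cE^{\univ}$ to $X_0\times\cM_G^d$ has a rational reduction to $P$. Let $A\subset G^{\ad}$ be a finite commutative subgroup scheme, and let $H\subset G$ be a closed subgroup which centralizes the inverse image $\tA\subset G$ of $A$. Let $K\supset k$ be a field, and let $E$ be an $H$--bundle over $X_K$ whose induced $G$--bundle has type $d$. If $F$ denotes the function field of $(X_0)_K$, then
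\[
E_F\times^H(G/P)^A
\]
has an $F$--rational point.
\end{lemma}

\begin{proof}
Let $\cM_G^d\to\cN$ be the rigidification along the central automorphisms $Z$ \cite[Theorem 5.1.5]{ACV}. It is a gerbe with band $Z$, so $\cN$ is smooth and irreducible. Since $Z$ acts trivially on $G/P$, the flag bundle $\cE^{\univ}/P$ descends to a flag bundle $\cY\to X_0\times\cN$, and its rational section descends as well.

The multiplication $H\times\tA\to G$ is a homomorphism. Twisting $E$ by $\tA$--torsors therefore defines a morphism $\Spec K\times B\tA\to\cM_G^d$. It induces a morphism
\[
\Spec F\times BA\too X_0\times\cN .
\]
The pullback of $\cY$ along it is $[Y/A]$, where $Y=E_F\times^H(G/P)$. We have to find an $A$--fixed $F$--point of $Y$.

Choose a faithful representation $A\subset\GL(V_0)$, and put $V=k\oplus\End(V_0)$, with $A$ acting by left multiplication on the second summand. Then $A$ acts freely on the dense open subset $\GL(V_0)$ of the space of lines $\PP(V)$. The generic fiber of $\GL(V_0)_F\to A\backslash\GL(V_0)_F$ is a point of $\Spec F\times BA$ with values in a field. By Lemma \ref{lem:LN}, it lifts to $[Y/A]$. Such a lift is an $A$--equivariant rational map
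\[
f:\PP(V)_F\dashrightarrow Y .
\]

We now argue as in \cite{KS}. Since $A$ is commutative and $k$ is algebraically closed, $V$ contains an $A$--invariant hyperplane $V'$. As $Y$ is proper, $f$ is defined at the generic point of $\PP(V')_F$. Equivariance of $f$ is an equality of two morphisms on a dense open subset of $A\times\PP(V)_F$. This scheme has no embedded points, so the equality holds wherever both sides are defined, and in particular at the generic points of $A\times\PP(V')_F$. Hence $f$ restricts to an equivariant rational map on $\PP(V')_F$. Repeating this until the projective space is a point, we obtain the required fixed point.
\end{proof}

The next lemma supplies the bundles $E$ to which this will be applied.

\begin{lemma}\label{lem:typeA}
Suppose that $g\geq1$. Let $H=\tH/\mu$, where $\tH=\prod_{i=1}^s\SL_{n_i}$ with $n_i\geq2$, and $\mu$ is a central subgroup scheme. Assume that each map
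\[
\pi_1(H)\too\pi_1(\PGL_{n_i})=\ZZ/n_i
\]
is surjective. Then for all $e\in\pi_1(H)$ and $x\in X(k)$, there are a field $K\supset k$ and an $H$--bundle $E$ of type $e$ over $X_K$ such that $E_x$ has no reduction to a proper parabolic subgroup of $H$.
\end{lemma}

\begin{proof}
Let $\cG\to\cM_H^e$ be the $\mu$--gerbe of liftings of the fiber at $x$ to an $\tH$--torsor. It is smooth and irreducible. We first show that $\mu$ acts trivially on every line bundle $\cL$ over $\cG$.

Let $\tT\subset\tH$ be a maximal torus, let $\Lambda_H$ be the cocharacter lattice of $T_H=\tT/\mu$, and let $\delta\in\Lambda_H$ lift $e$. Let $J$ be the Jacobian of $X$. The abelian variety $J\otimes\Lambda_H$ parametrizes $T_H$--bundles of degree zero trivialized at $x$. Fix $y\neq x$. Multiplying such a bundle by $\delta_*\cO_X(y)$, and by the constant bundle induced from a $\tT$--torsor, defines a morphism
\[
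(J\otimes\Lambda_H)\times B\tT\too\cG .
\]
The pullback of $\cL$ has two invariants, both additive in $\cL$. The first is the character $\chi_\cL$ by which $\tT$ acts on it. For the second, let $\phi$ be the homomorphism that it defines from $J\otimes\Lambda_H$ to the dual abelian variety. View $\lambda,\nu\in\Lambda_H$ as homomorphisms $J\to J\otimes\Lambda_H$, identify $J$ with its dual by the theta divisor, and put
\[
\beta_\cL(\lambda,\nu)=\nu^\vee\circ\phi\circ\lambda\in\End(J).
\]

Let $\cD_i\in\Pic(\cM_H^e)$ be the determinant of cohomology of the vector bundle associated with the Lie algebra of $\PGL_{n_i}$. Put $b_i(\lambda,\nu)=\sum_\alpha\langle\alpha,\lambda\rangle\langle\alpha,\nu\rangle$, where $\alpha$ runs through the roots of the $i$th factor. On our family, the vector bundle is the sum of a trivial bundle and of one line bundle of degree $\langle\alpha,\delta\rangle$ for each $\alpha$. For a line bundle on $X$, scalars act on the determinant of cohomology with weight the Euler characteristic, and the class of this determinant on the Jacobian is minus the theta divisor. As the roots sum to zero, we get
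\[
\chi_{\cD_i}=b_i(\delta,\cdot)\qquad\text{and}\qquad\beta_{\cD_i}=-b_i\cdot\mathrm{id}_J .
\]
The $\cD_i$ are therefore linearly independent, because $J\neq0$. The group $\Pic(\cM_H^e)$ has rank $s$ by \cite[Theorem 5.3.1]{BH1}, and a positive power of $\cL$ descends to $\cM_H^e$. So there is a rational linear combination $b$ of the $b_i$ with
\[
\chi_\cL=b(\delta,\cdot)\qquad\text{and}\qquad\beta_\cL=-b\cdot\mathrm{id}_J .
\]
The only rational multiples of $\mathrm{id}_J$ in $\End(J)$ are the integral ones. Hence $b$ is integral on $\Lambda_H\times\Lambda_H$, and $\chi_\cL$ is integral on $\Lambda_H$. This means that $\chi_\cL$ is trivial on $\mu$, as claimed.

Now embed $H$ in some $\GL_r$, and let $V_E$ be the vector bundle associated with an $H$--bundle $E$. Choose a nonempty quasi-compact open substack $\cU\subset\cM_H^e$, and $N>0$ such that $H^0(X,\End(V_E)(-Nx))=0$ for all $E$ in $\cU$. Let $\cV\to\cM_H^e$ be the total space of the vector bundle with fibers $H^0(Nx,V_E)^{\oplus r}$. Its points over $\cU$ which are bases of $V_E|_{Nx}$ have trivial automorphism group schemes. So $\cV$ contains a dense open subscheme. Let $K$ be its function field, and let $E$ be the tautological bundle over $X_K$.

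Suppose that $E_x$ reduces to a proper parabolic subgroup. We may take this to be the stabilizer of a subspace of $k^{n_i}$ of dimension $a$, with $0<a<n_i$. The reduction extends to a big open substack of $\cV$. Over a big open substack of $\cV\times_{\cM_H^e}\cG$, it defines a rank $a$ subbundle of the rank $n_i$ bundle associated with the $\tH$--torsor. Extend the determinant of this subbundle to $\cV\times_{\cM_H^e}\cG$, and restrict it to the zero section. We obtain a line bundle over $\cG$ on which $\mu$ acts by the $a$th power of the projection $\mu\to\mu_{n_i}\subset\Gm$. By the hypothesis on $\pi_1(H)$, this projection is a character of order $n_i$. This contradicts the first part of the proof.
\end{proof}

If $\Psi_i\subset\Phi$ is a subsystem of type $A_{n_i-1}$, then each coweight of $\Phi$ restricts to a coweight of $\Psi_i$. Modulo the coroots of $\Psi_i$, it thus has a class in $\ZZ/n_i$.

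\begin{lemma}\label{lem:roots}
Let $G$ be semisimple and $d\in\pi_1(G)$. There are an element $w\in W$ and a possibly empty root subsystem $\Psi\subset\Phi$, with irreducible components $\Psi_i$ of type $A_{n_i-1}$, such that:
\begin{enumerate}
\item the lattice $R=\ZZ\Psi+(1-w)Q$ has finite index in $Q$, and $R\cap\Phi=\Psi$;
\item $w$ preserves a base of $\Psi$, and every power of $w$ which preserves a component $\Psi_i$ acts trivially on it;
\item the lattice of invariants $\Lambda^w$ contains a lift of $d$, and maps onto each $\ZZ/n_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift $d$ to $\delta\in\Lambda$, and decompose $\delta$ according to the irreducible components of $\Phi$. Taking products reduces us to the following statement for irreducible $\Phi$. Given a coweight $\delta$, there are $\Psi$ and $w$ satisfying (1) and (2), and a $w$--invariant $\delta'\in\delta+Q^\vee$, such that $\ZZ\delta'+(Q^\vee)^w$ maps onto each $\ZZ/n_i$. We use the standard coordinates, and take $\delta'=\delta$ whenever $w=1$. Note that $R$ has finite index exactly when no nonzero $w$--invariant vector is orthogonal to $\Psi$.

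\emph{Type $A_{n-1}$.} Let $m$ be the order of $\delta$ modulo $Q^\vee$, and write $n=mh$. Divide the coordinates into $h$ consecutive blocks of length $m$. Let $\Psi$ consist of the roots inside the blocks, and let $w$ shift the blocks cyclically. Sending each basis vector to the number of its block defines a homomorphism $Q\to\ZZ/h$. It vanishes on $R$, and on no root outside $\Psi$. This gives (1), and (2) is clear. The coordinates of $\delta$ all lie in one class of order $m$ in $\QQ/\ZZ$. Choose $\delta_0\in\QQ^m$ with coordinates in this class and with sum zero. Then $\delta'=(\delta_0,\dots,\delta_0)$ generates each $\ZZ/m$.

\emph{Types $B_n$ $(n\geq3)$, $C_n$ $(n\geq2)$, $D_n$ $(n\geq4$ even$)$, $E_7$, $E_8$, $F_4$, $G_2$.} Here $-1\in W$. If $\delta\in Q^\vee$, take $\Psi=\emptyset$, $w=-1$ and $\delta'=0$; no root lies in $2Q$.

If $\delta\notin Q^\vee$, then the type is $B$, $C$, $D$ or $E_7$. Take $w=1$, and let $\Psi$ have as its base the following orthogonal roots. In types $B_n$ and $D_n$ take the $e_{2j-1}\pm e_{2j}$, together with $e_n$ if $n$ is odd. In type $C_n$ take the $2e_j$. In type $E_7$ use the subsystem $D_6\times A_1$, and make the above choice in $D_6$. In each case $\Psi$ has full rank and at most one of the chosen roots is short, so (1) follows by comparing lengths. In types $B$, $D$ and $E_7$, every root pairs oddly with some coroot. In type $C_n$, each $2e_j$ pairs oddly with $\delta\in(\frac12+\ZZ)^n$. This gives the required surjectivity.

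\emph{Type $E_6$.} Take $w=1$, and let $\Psi$ be the subsystem $A_2^3$ obtained by removing the branch node $\alpha$ from the extended Dynkin diagram. The only vectors of squared length $2$ in $\ZZ\Psi$ are those of $\Psi$, and $\alpha^\vee$ generates each $\ZZ/3$.

\emph{Type $D_n$ with $n\geq5$ odd.} Suppose that $\delta$ has order $4$ modulo $Q^\vee$. Take $w=1$. Let $\Psi$ consist of the roots $\pm e_{2j-1}\pm e_{2j}$ with $2j\leq n-3$, and of the subsystem $D_3=A_3$ on the last three coordinates. Again (1) follows by comparing lengths. The coweight $\delta$ generates $\ZZ/4$, and the coroot $e_{2j}+e_n$ pairs oddly with $e_{2j-1}\pm e_{2j}$.

Otherwise we can take $\delta'\in\{0,e_1\}$. Let $\Psi$ have the base $e_{2j-1}\pm e_{2j}$ with $2j\leq n-1$, and let $w$ change the signs of $e_{n-1}$ and $e_n$. Then $w$ exchanges the last two elements of the base and fixes the others, and $R=\ZZ\Psi+2\ZZ e_n$. This gives (1) and (2). For $l\neq j$ with $2l\leq n-1$, the $w$--invariant coroot $e_{2j-1}+e_{2l-1}$ pairs oddly with $e_{2j-1}\pm e_{2j}$.
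\end{proof}

\begin{proposition}\label{prop:slice}
If $G$ is semisimple and $g\geq1$, then $\cE^{\univ}_x$ is anisotropic over $\cM_G^d$.
\end{proposition}

\begin{proof}
Take $\Psi$, $w$ and $R$ from Lemma \ref{lem:roots}. Let $D\subset T/Z$ be the finite diagonalizable subgroup scheme with character group $Q/R$. By (1), its connected centralizer in $G$ is the reductive subgroup $G_\Psi\supset T$ with root system $\Psi$.

Represent $w$ by an element $\dot w\in G(k)$. By (2), after multiplying $\dot w$ by an element of $T$, we may assume that it preserves a pinning of $G_\Psi$. The image of $\dot w$ in $G^{\ad}$ centralizes $D$, because $w$ acts trivially on $Q/R$. If $w$ has order $r$, then $\dot w^r\in T$ fixes the pinning and commutes with $\dot w$, so its image lies in $D$. Hence $D$ and $\dot w$ generate a finite commutative subgroup scheme $A\subset G^{\ad}$.

The element $\dot w$ acts on the simply connected cover $\prod_i\SL_{n_i}$ of the derived group of $G_\Psi$. By (2), its fixed subgroup $\tH$ is a product of diagonally embedded groups $\SL_{n_i}$, one for each orbit of $w$ on the components of $\Psi$. Let $H\subset G$ be the image of $\tH$. It commutes with $\dot w$, and also with the inverse image of $D$, which is central in $G_\Psi$. So $H$ centralizes $\tA$.

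By (1), every $w$--invariant cocharacter lies in the rational span of the coroots of $\Psi$. Therefore $\Lambda^w$ is the cocharacter lattice of a maximal torus of $H$. By (3), the group $H$ satisfies the hypothesis of Lemma \ref{lem:typeA}, and $d$ is the image of some $e\in\pi_1(H)$. Let $E$ over $X_K$ be the bundle provided by that lemma. (If $\Psi=\emptyset$, then $H$ is trivial and we take $K=k$.)

Suppose that $\cE_x^{\univ}$ has a rational reduction to $P\neq G$. Lemma \ref{lem:fix} gives a $K$--point of
\[
E_x\times^H(G/P)^A\ \subset\ E_x\times^H(G/P)^D .
\]
As $D$ is linearly reductive, $(G/P)^D$ is smooth, and the Lie algebra of $G_\Psi$ surjects onto each of its tangent spaces. So the connected components of $(G/P)^D$ are flag varieties of $G_\Psi$. Our point lies in $E_x\times^HC$ for one such component $C$.

If $\dim C>0$, then $C$ maps equivariantly onto a Grassmannian of one of the groups $\SL_{n_i}$. This Grassmannian is the quotient of $H$ by a proper parabolic subgroup, contrary to the choice of $E$.

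So $C$ is a single point, and it is fixed by $A$. Its stabilizer is a proper parabolic subgroup of $G$ containing $G_\Psi$ and $\dot w$. The sum of the coroots $\alpha^\vee$, over the roots $\alpha$ of its unipotent radical, is then nonzero, $w$--invariant, and orthogonal to $\Psi$. This contradicts (1).
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be semisimple, let $d\in\pi_1(G)$, and let $x\in X$ be a closed point. If $g\geq1$ or $d=0$, then $\cE^{\univ}$ over $X\times\cM_G^d$ and $\cE_x^{\univ}$ over $\cM_G^d$ are both anisotropic. In particular, they are stable for every polarization. If $g=0$ and $d\neq0$, then neither is anisotropic.
\end{theorem}

\begin{proof}
A rational reduction of $\cE^{\univ}$ extends to a big open substack, and this meets the divisor $\{x\}\times\cM_G^d$. So the case $g\geq1$ follows from Proposition \ref{prop:slice}.

Let $X=\PP^1$. Choose the lift $\delta\in\Lambda$ of $d$ with $\langle\alpha,\delta\rangle\in\{0,1\}$ for all positive roots $\alpha$. Let $P_\delta$ be the parabolic subgroup whose roots satisfy $\langle\alpha,\delta\rangle\geq0$. The $G$--bundle $E_\delta$ induced from $\delta_*\cO(1)$ has $H^1(X,\ad E_\delta)=0$. Hence $B\Aut(E_\delta)$ is open in $\cM_G^d$, and is contained in every nonempty open substack. The group $\Aut(E_\delta)$ preserves the evident reduction to $P_\delta$, and evaluation at any point of $X$ maps it onto $P_\delta$; see \cite{Ra}. So the rational reductions of either bundle to $P$ correspond to the $P_\delta$--fixed points of $G/P$. Finally, $P_\delta=G$ if and only if $d=0$.
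\end{proof}

We complete the picture by deciding stability in the exceptional case, for almost simple $G$. As in \cite{BGH}, a polarization assigns to a line bundle over $X\times\cM_G^d$ the number $a\deg+\,bc$, where $a,b>0$, $\deg$ is the degree on $X$, and $c$ is the central charge on $\cM_G^d$. Stability requires this number to be negative for the line bundles attached to reductions over big open substacks and to strictly dominant characters.

\begin{proposition}\label{prop:P1}
Let $X=\PP^1$, let $G$ be almost simple, and let $d\neq0$. Let $\delta$ be the minuscule coweight representing $d$, and let $\omega$ be the fundamental weight belonging to the same node of the Dynkin diagram. Then $\cE_x^{\univ}$ is stable, and $\cE^{\univ}$ is stable if and only if $a\langle\omega,\delta\rangle<b$.
\end{proposition}

\begin{proof}
The parabolic subgroup $P_\delta$ is maximal. By the previous proof, there is just one reduction to test, and it is defined over all of $X\times B\Aut(E_\delta)$. The characters to test are the multiples $\chi=N\omega$ with $N>0$. The associated line bundle has degree $N\langle\omega,\delta\rangle$ on $X$.

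Let $\theta$ be the highest root, and let $t$ be a local coordinate at a point $y\neq x$. The central charge is the degree on a line in the affine Grassmannian at $y$, namely the translate by $t^\delta$ of the orbit of the base point under the $\SL_2$ of the affine root $1-\theta$ \cite[proof of Proposition 2.1]{BGH}. Since $\langle\theta,\delta\rangle=1$, this line is the orbit of $t^\delta$ under the constant group $\SL_2$ of the root $\theta$. All bundles on it are isomorphic to $E_\delta$, and they are trivialized at $x$. So the reduction at $x$ is an $\SL_2$--equivariant map from the line to $G/P_\delta$. It is an isomorphism onto the orbit of the base point, on which the line bundle of $\chi$ has degree $-\langle\chi,\theta^\vee\rangle=-N$. Thus the central charge is $-N$, and the total degree is $N(a\langle\omega,\delta\rangle-b)$.
\end{proof}

\section{Reductions over the coarse moduli space}\label{sec:coarse}

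In this section we assume that $g\geq2$, and that $g\geq3$ if $k$ has positive characteristic. Let $G$ be connected reductive. Let $M_G^{d,\rs}$ be the coarse moduli space of stable $G$--bundles of type $d$ whose automorphism group scheme is $Z$. It is nonempty by \cite[Theorem II.6]{Fa} and \cite[Theorem 2.5]{BH2}, and the corresponding open substack of $\cM_G^d$ is a $Z$--gerbe over it \cite[Section 6]{BH2}. So $\cE^{\univ}/Z$ descends to the Poincar\'e adjoint bundle
\[
\cE^{\Poinc}\too X\times M_G^{d,\rs},
\]
which has the same rational parabolic reductions as $\cE^{\univ}$. Theorem \ref{thm:main} gives the following.

\begin{corollary}\label{cor:coarse}
If $G$ is semisimple, then $\cE^{\Poinc}$ and its restrictions to the slices $\{x\}\times M_G^{d,\rs}$ are anisotropic. Any extension of one of these bundles to a big open subset of a normal projective birational model of its base is stable for every polarization.
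\end{corollary}

We turn to reductive groups. Let $G'$ be the derived group of $G$, let $T'\subset T$ be its maximal torus, and let $\bar d\in\pi_1(G^{\ad})$ be the image of $d$. We need two consequences of Lemma \ref{lem:fix}.

\begin{lemma}\label{lem:ad}
Let $\bar H$ and $A$ be closed subgroup schemes of $G^{\ad}$ whose inverse images in $G'$ commute, with $A$ finite and commutative. Let $\bar E$ be an $\bar H$--bundle over $X$ whose induced $G^{\ad}$--bundle has type $\bar d$. If $\cE^{\Poinc}$ has a rational reduction to $P/Z$, then $\bar E\times^{\bar H}(G/P)^A$ has a point over $k(X)$.
\end{lemma}

\begin{proof}
Reduce the induced $G^{\ad}$--bundle to a Borel subgroup $B/Z$. The degree of the resulting $T/Z$--bundle lifts to an element $\lambda\in\Lambda$ of class $d$. Since $J(k)$ is divisible, this $T/Z$--bundle lifts to a $T$--bundle of degree $\lambda$. As $B=B/Z\times_{T/Z}T$, our $G^{\ad}$--bundle lifts to a $G$--bundle of type $d$. The lift reduces to the inverse image $H\subset G$ of $\bar H$. The group $H$ centralizes $\tA$ because $G=G'Z$. Now apply Lemma \ref{lem:fix} with $K=k$ and $X_0=X$.
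\end{proof}

\begin{lemma}\label{lem:torus}
Let $\Gamma\subset W$ be isomorphic to the Galois group of a connected \'etale cover of $X$. Suppose that the lattice
\[
I_\Gamma=\sum_{\gamma\in\Gamma}(1-\gamma)\Hom(T',\Gm)
\]
contains no root. If $\cE^{\Poinc}$ has a rational reduction to $P/Z$, then $\Gamma$ fixes a point of $(G/P)^T$. In particular, $\cE^{\Poinc}$ is anisotropic if $\Gamma$ fixes no nonzero vector in $Q$.
\end{lemma}

\begin{proof}
Let $\bar H$ be the inverse image of $\Gamma$ in the normalizer of $T/Z$. The obstruction to lifting the cover to an $\bar H$--bundle lies in the second \'etale cohomology group of a torus over $X$, which vanishes by Tsen's theorem. Regluing a lift at one point by a cocharacter of $T/Z$, we can arrange that it has type $\bar d$.

The group $(T')^\Gamma$ has character group $\Hom(T',\Gm)/I_\Gamma$, so no root is trivial on it. The same holds for its $N$--torsion subgroup if $N$ is sufficiently divisible. Let $A$ be the image of this torsion subgroup in $G^{\ad}$. Then Lemma \ref{lem:ad} applies. The scheme $(G/P)^A$ is the finite set $(G/P)^T$, on which $\bar H$ acts through $\Gamma$. As the cover is connected, a rational point of the twisted set is a fixed point of $\Gamma$. If $P\neq G$, then the sum of the weights of $T$ on the tangent space at such a point is a nonzero $\Gamma$--invariant vector.
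\end{proof}

\begin{theorem}\label{thm:red}
Suppose that $G^{\ad}$ is simple, and that the characteristic of $k$ does not divide the order of $\pi_1(G^{\ad})$. Let $P\subset G$ be a proper parabolic subgroup. Then $\cE^{\Poinc}$ has a rational reduction to $P/Z$ if and only if one of the following holds.
\begin{enumerate}
\item[(A)] $G'=\SL_n/\mu_m$, and $P$ is the stabilizer of a flag in $k^n$ whose dimensions are all divisible by $\gcd(n,\bar d\,m^{2g})$.
\item[(C)] $G'=\Sp_{2n}$ with $n\geq3$ odd, and $\bar d\neq0$.
\item[(D)] $G'=\Spin_{10}$, the class $\bar d$ has order $4$, and $P$ is the stabilizer of an isotropic line in $k^{10}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $F$ be the function field of $X\times M_G^{d,\rs}$. We go through the Dynkin types. The \'etale covers used below exist by the assumption on the characteristic.

\emph{Types $E_8$, $F_4$ and $G_2$.} Here $G$ is the product of $G'$ and a torus, so Corollary \ref{cor:coarse} applies.

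\emph{Types $B_n$ $(n\geq3)$, $D_n$ $(n\geq4$ even$)$ and $E_7$.} Every root pairs oddly with some coroot, so no root is twice a weight. Apply Lemma \ref{lem:torus} with $\Gamma=\{\pm1\}$.

\emph{Type $E_6$.} Let $\Gamma$ be generated by a Coxeter element $\gamma$ of the subsystem $A_2^3$. Then $1+\gamma+\gamma^2=0$. For a nonzero weight $v$ we get $|(1-\gamma)v|^2=3|v|^2\geq4$, while roots have squared length $2$. So Lemma \ref{lem:torus} applies.

\emph{Type $D_n$ with $n\geq5$ odd, and $G'\neq\Spin_{10}$.} Divide the coordinates into three blocks, of sizes $1$, $3$ and $n-4$. Let $\Gamma\cong(\ZZ/2)^2$ be the group whose nontrivial elements change all signs in two of the blocks. It fixes no nonzero vector. We have $I_\Gamma\subset\ZZ^n$, and the number of odd coordinates of an element of $I_\Gamma$ is $0$, $4$, $n-3$ or $n-1$. For $n\geq7$ this excludes roots. For $n=5$, the group $G'$ is a quotient of $\SO_{10}$, so $I_\Gamma\subset2\ZZ^5$. In both cases Lemma \ref{lem:torus} applies.

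\emph{The case $G'=\Spin_{10}$: necessity.} Let $\Gamma$ be generated by the sign change of the first four coordinates. Elements of $I_\Gamma$ have $0$ or $4$ odd coordinates, and the $\Gamma$--invariant vectors are the multiples of $e_5$. By Lemma \ref{lem:torus}, only the stabilizer of an isotropic line can occur.

Suppose that $2\bar d=0$. Identify the diagonal sign matrices in $\SO_{10}$, with respect to an orthonormal basis, with the even subsets of $\{1,\dots,10\}$. The lifts of two of them to $\Spin_{10}$ commute exactly when the subsets have even intersection. Let $\bar H$ be generated by $u=\{1,2,3,4\}$ and $v=\{4,5,6,7\}$. Let $A$ be the image of the group of even subsets having even intersection with both $u$ and $v$. The span of $u$, $v$ and $\{1,\dots,10\}$ contains no set with two elements. So the ten coordinate characters of this group are distinct, and $A$ preserves no nonzero isotropic subspace. Two classes $\xi,\eta\in H^1(X,\ZZ/2)$ define an $\bar H$--bundle, whose orthogonal bundle has total Stiefel--Whitney class
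\[
(1+\xi)^3(1+\xi+\eta)(1+\eta)^3=1+\xi\eta .
\]
Thus both types $\bar d$ with $2\bar d=0$ occur. By Lemma \ref{lem:ad}, $\cE^{\Poinc}$ is anisotropic.

\emph{Type $C_n$ $(n\geq2)$: necessity.} If $G'$ is adjoint, apply Lemma \ref{lem:torus} with $\Gamma=\{\pm1\}$. So let $G'=\Sp_{2n}$. Denote by $\Pi_r\subset\SL_2^r\subset\Sp_{2r}$ the group generated by the center of $\SL_2^r$ and the diagonally embedded quaternion group of order $8$. It is commutative modulo $\pm1$, and the $r$ symplectic planes $V_1,\dots,V_r$ are pairwise nonisomorphic irreducible $\Pi_r$--modules. So $\Pi_r$ preserves no nonzero isotropic subspace. If $\bar d=0$, apply Lemma \ref{lem:ad} with $\bar H=1$ and $A=\Pi_n/\{\pm1\}$.

Let $\bar d\neq0$, and let $n$ be even. Write $k^{2n}=k^2\otimes k^n$, with $k^2$ quadratic and $k^n$ symplectic. Let $\bar H$ be the image of the group of similitudes of $k^2$, and let $A$ be the image of $\Pi_{n/2}$. Take a connected \'etale double cover $f:Y\to X$ and a line bundle $L$ of odd degree over $Y$. The norm is a nondegenerate quadratic form on $f_*L$ with values in a line bundle of odd degree. So $f_*L\otimes k^n$ defines an $\bar H$--bundle of type $\bar d$. An $A$--invariant subspace of its generic fiber has the form $\bigoplus_jU_j\otimes V_j$. If it is isotropic, then each $U_j$ is isotropic for the norm form of $k(Y)/k(X)$, and hence zero. By Lemma \ref{lem:ad}, $\cE^{\Poinc}$ is anisotropic.

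\emph{Existence in cases \textup{(C)} and \textup{(D)}.} We use the following case of the criterion in \cite[Section 6]{BH2}. Suppose that $G'$ is simply connected, and that every homomorphism $\pi_1(G^{\ad})\to\QQ/\ZZ$ has the form $b(\bar d,\cdot)$ for an even $W$--invariant symmetric bilinear form $b$ on $Q^\vee$. Then a Poincar\'e $G$--bundle exists over $X\times U$ for some nonempty open $U\subset M_G^{d,\rs}$.

The form $b$ for which short coroots have square $2$ satisfies $b(\bar d,\bar d)=n/2$ in case (C), and $b(\bar d,\bar d)=5/4$ in case (D). So the criterion applies, and the generic fiber of $\cE^{\Poinc}$ lifts to a $G$--torsor over $F$. Irreducible representations of $G'$ extend to $G$, with $Z$ acting by scalars. In case (C), the adjoint torsor therefore comes from a symplectic vector space over $F$, which has isotropic flags of every type. In case (D), it comes from a quadratic form of dimension $10$ with trivial discriminant. The half-spin representations show that the Clifford invariant of this form is trivial. Every such form is isotropic, by a theorem of Pfister \cite[Satz 14]{Pf}.

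\emph{Type $A_{n-1}$.} Let $G'=\SL_n/\mu_m$, represent $\bar d$ by an integer, and put
\[
h=\gcd(n,\bar d),\qquad s=\gcd(n/h,m^{2g}),
\]
so that $hs=\gcd(n,\bar d\,m^{2g})$. Choose a connected \'etale cover $f:Y\to X$ whose Galois group $\Gamma$ is abelian, of order $s$ and of exponent dividing $m$. Choose a vector bundle $V$ over $Y$ of rank $r=n/hs$ and degree $\bar d/h$. Then $f_*V\otimes k^h$ has rank $n$ and degree $\bar d$. Its structure group reduces to $\GL_r^\Gamma\rtimes\Gamma$, acting on the first two factors of $k^n=k^r\otimes k^\Gamma\otimes k^h$. Let $\bar H$ be the image of this group in $\PGL_n$.

Let $A\subset\PGL_n$ be generated by the characters of $\Gamma$, acting by multiplication on $k^\Gamma$, and by two matrices acting on $k^h$: the cyclic shift, and the diagonal matrix of the successive powers of a primitive $h$th root of unity. This group is finite and commutative. The commutators of its generators with $\GL_r^\Gamma\rtimes\Gamma$ lie in $\mu_m$, so Lemma \ref{lem:ad} applies. An $A$--invariant subspace of the generic fiber of $f_*V\otimes k^h$ is a module over $k(Y)\otimes_k\End(k^h)$. Its dimension over $k(X)$ is therefore divisible by $hs$. This proves necessity.

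For existence, it suffices to show that the central simple $F$--algebra of degree $n$ defined by $\cE^{\Poinc}$ has index dividing $hm^{2g}$, and hence dividing $hs$. The torsion subgroup $\pi_1(G')=\ZZ/m$ is a direct summand of $\pi_1(G)$. So there is a central isogeny $G_0\to G$ with kernel $\mu_m$ such that $G_0$ has derived group $\SL_n$. Put $G_1=(G_0\times\Gm)/\mu_m$. The projection to $G$ and the $m$th power on $\Gm$ define a central isogeny
\[
G_1\too G\times\Gm
\]
with kernel $\mu_m$. Lift $d$ to $\pi_1(G_1)$, and fix a line bundle $L$ whose degree is the image of this lift in $\pi_1(\Gm)$. For each $E$ in $M_G^{d,\rs}$, the pair $(E,L)$ then lifts to $G_1$. The isomorphism classes of these lifts form an \'etale torsor $M_1\to M_G^{d,\rs}$ under $H^1(X,\mu_m)$. Each component of $M_1$ has degree dividing $m^{2g}$.

Extend the standard representation of $\SL_n$ to $G_1$. To each lift it attaches a vector bundle $V_1$ of rank $n$ and of degree congruent to $\bar d$ modulo $n$. Automorphisms of the lifted bundle act on $V_1$ by scalars. For $N\gg0$, the bundles
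\[
V_1\otimes H^0(X,V_1(Nx))^*
\]
therefore descend to a vector bundle over $X\times M_1$. It is a module over the pullback of our algebra, of rank $n\chi$ with $\chi\equiv\bar d$ modulo $n$. So over the function field of a component of $X\times M_1$, the index divides $\gcd(n,\chi)=h$. Hence the index over $F$ divides $hm^{2g}$.
\end{proof}

\begin{remark}
For $m=1$, the divisor in (A) is the familiar $\gcd(n,\bar d)$ of \cite{BBGN}. For $m>1$ it can depend on the genus. For example, if $G=\GL_{2^a}/\mu_2$ and $\bar d=1$, it equals $2^{\min(a,2g)}$. Unlike Theorem \ref{thm:main}, Theorem \ref{thm:red} relies on \'etale covers of $X$, and we make no claim about groups that are not semisimple in the characteristics it excludes.
\end{remark}

\end{document}
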